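\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{reftheorem}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\QI}{\mathcal{QI}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\diam}{diam}
\def\pat{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}

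\title[Subgroup Patterns]{Subgroup Patterns in Free and Constructible Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cashen and Macura characterized the rigid line patterns in a free group by the absence of cut pairs. We prove the corresponding statement for any finite collection of quasiconvex subgroups, in any hyperbolic group built from finite and Fuchsian groups by splittings over finite and two-ended subgroups. When there are no cut pairs, all boundary homeomorphisms preserving the pattern act by isometries on one locally finite graph. This answers a question of Cashen and Martin for these groups, which include all torsion-free hyperbolic groups of conformal dimension at most one.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a non-elementary hyperbolic group and let $\cH$ be a finite collection of infinite quasiconvex subgroups. A coset $gH$ is determined, up to bounded distance, by its limit set $g\Lambda H\subset\partial G$. The \emph{pattern generated by $\cH$} is
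\[\pat=\{g\Lambda H\mid g\in G,\ H\in\cH\}.\]
We call its elements \emph{members}. A member with two points is a \emph{line}, and a \emph{line pattern} is a pattern consisting of lines.

A quasi-isometry permutes the cosets up to uniformly bounded Hausdorff distance exactly when its boundary map permutes the members. Such quasi-isometries, taken up to bounded distance, form a group $\QI(G,\pat)$. We regard it as a subgroup of $\Homeo(\partial G,\pat)$, the group of all homeomorphisms permuting the members.

Following Cashen and Macura \cite{CM11}, call $\pat$ \emph{rigid} if there are a metric space $Y$, a quasi-isometry $G\to Y$, and an isometric action of $\QI(G,\pat)$ on $Y$ in which each element is at bounded distance from its conjugate by that quasi-isometry.

\begin{question}\label{q:which}
Which patterns are rigid?
\end{question}

For cyclic subgroups of a free group the answer is given in terms of the decomposition space, which is obtained from the boundary by collapsing each line to a point.

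\begin{reftheorem}[{\cite[Main Theorem]{CM11}}]
A line pattern in a non-abelian free group is rigid if and only if its decomposition space is connected and has neither cut points nor cut pairs.
\end{reftheorem}

Hagen and Touikan \cite{HT19} showed that $Y$ can then be taken to be a tree. Woodhouse \cite{Woo21} and Shepherd and Woodhouse \cite{SW22} deduced commensurability theorems. Cashen and Martin \cite{CM17} classified groups with two-ended splittings up to quasi-isometry, assuming that the edge groups form a rigid pattern in each non-hanging, non-elementary vertex group of the JSJ decomposition. They asked whether this is automatic for hyperbolic groups:

\begin{question}[{\cite[Question 1]{CM17}}]\label{q:cm}
Suppose that a hyperbolic group does not virtually split over a finite or two-ended subgroup relative to a nonempty line pattern. Is the pattern rigid?
\end{question}

Beyond free groups, rigidity is known in the following settings. For cocompact lattices of $\mathbb H^n$, $n\geq3$, it is due to Schwartz \cite{Sch97} for lines, and to Biswas and Mj \cite{BM12} and Biswas \cite{Bis12} for other subgroups of infinite index. It holds for filling curves on closed surfaces \cite{KK00,CM17,TT19}, and of course for groups that are rigid without any pattern. Mj \cite{Mj12} obtained uniform quasi-isometry constants for filling codimension one subgroups of one-ended groups. The closest recent result is that of Ha\"issinsky and Luo \cite{HL26}: a geometrically finite Kleinian group whose limit set is a Schottky set containing no carpet has finite index in the homeomorphism group of its limit set.

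We extend the theorem of Cashen and Macura in two directions at once, to arbitrary quasiconvex subgroups and to a much larger class of ambient groups. Members of a general pattern may intersect, so we define cut pairs without forming a quotient.

\begin{definition}
A \emph{cut} along a pair of distinct points $\xi,\eta\in\partial G$ is a nonconstant, locally constant function $u\colon\partial G\setminus\{\xi,\eta\}\to\{0,1\}$ that is constant on $P\setminus\{\xi,\eta\}$ for every member $P$ not containing both $\xi$ and $\eta$. We then call $\{\xi,\eta\}$ a \emph{cut pair} of $\pat$. The cut and the pair are \emph{periodic} if $\{\xi,\eta\}$ is the fixed set of an infinite order element of $G$ that preserves $u$.
\end{definition}

A group is \emph{elementary} if it is finite or two-ended. Slightly widening a term from \cite{TT19}, call a hyperbolic group \emph{constructible} if finitely many rounds of splitting over elementary subgroups reduce it to elementary and virtually Fuchsian groups. Examples are virtually free groups, surface groups, hyperbolic graphs of such groups with two-ended edge groups, and hyperbolic limit groups. Among hyperbolic groups without $2$--torsion, the constructible ones are exactly those whose boundary has conformal dimension at most one \cite[Corollary 1.2]{CaMa22}.

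\begin{maintheorem}
For a pattern $\pat$ in a non-elementary constructible hyperbolic group $G$, these conditions are equivalent:
\begin{enumerate}
\item $\pat$ is rigid.
\item $\pat$ has no cut pairs.
\item $\pat$ has no periodic cut pairs.
\item $\Homeo(\partial G,\pat)=\QI(G,\pat)$.
\end{enumerate}
When they hold, $Y$ can be taken to be a locally finite graph on which $G$ acts properly and cocompactly, and a tree if $G$ is virtually free.
\end{maintheorem}

\begin{remark}
Nothing is assumed about rank, malnormality or planarity. If $G$ is virtually free, or torsion-free and constructible, then every finitely generated subgroup is quasiconvex \cite[Theorem D]{BW13}. For these groups the theorem answers Question~\ref{q:which} for all finitely generated subgroups.
\end{remark}

The implications $(1)\Rightarrow(3)$, $(4)\Rightarrow(3)$ and $(3)\Rightarrow(2)$ hold in every hyperbolic group. The last is proved in Section~\ref{sec:periodic}, and the other two in Section~\ref{sec:twist}.

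The proof of rigidity starts from an idea of \cite{CM11}: the number of members that a clopen subset of the boundary separates is invariant under $\Homeo(\partial G,\pat)$. We do not have Whitehead graphs, and use limiting arguments in their place. In Section~\ref{sec:clopen} we find enough clopen sets whose orbits are finite modulo $G$. In Section~\ref{sec:rigidity} we show that a degenerating sequence of homeomorphisms of a component of the boundary produces a cut. We then descend through the splittings, as is done for other purposes in \cite{CaMa22,HL26}.

The Main Theorem answers Question~\ref{q:cm} for constructible groups, and shows that they satisfy the rigidity hypothesis of the classification in \cite{CM17}; see Corollary~\ref{cor:cm}. It also shows that their rigid patterns are classified by the topology of the boundary; see Corollary~\ref{cor:class}. We do not settle Question~\ref{q:cm} for all hyperbolic groups. However, Theorem~\ref{thm:reduction} applies to every hyperbolic group without $2$--torsion. It shows that a pattern without cut pairs can be flexible only if the flexibility is already visible on a subgroup whose own boundary has no cut pairs.

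\section{Preliminaries}

\subsection{Boundaries, Patterns and Cuts}
See \cite{BH99} for hyperbolic geometry. Throughout, $G$ is a non-elementary hyperbolic group, $X$ is a Cayley graph with metric $d$, and $Z=\partial G$. Gromov products are written $(x|y)_w$, and $O(1)$ denotes a quantity bounded in terms of $X$. Diameters of subsets of $Z$ refer to a fixed visual metric. For subsets $M_n\subset X\cup Z$, we write $M_n\to p$ if every neighborhood of $p$ contains $M_n$ for large $n$.

The union of the geodesic lines with both ends in $M\subset Z$ is $\hull(M)$. If $M_n\to p$ then $\hull(M_n)\to p$. If $\hull(M_n)$ passes within bounded distance of points $x_n\to p\in Z$, then some points of $M_n$ converge to $p$.

The action of $G$ on distinct triples of $Z$ is proper and cocompact. Any sequence of distinct elements has a subsequence with $g_n\to p$ and $g_n^{-1}\to q$, and then $g_nM\to p$ for every compact $M\subset Z\setminus\{q\}$. We call this the \emph{convergence property}.

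We use two standard facts about quasiconvex subgroups \cite{GMRS98}.
\begin{itemize}
\item[(P1)] A bounded subset of $X$ meets the hulls of only finitely many members. Hence each point lies in finitely many members, and $\pat$ is a \emph{null family}: for each $\epsilon>0$, only finitely many members have diameter greater than $\epsilon$.
\item[(P2)] The intersection of the limit sets of finitely many quasiconvex subgroups is the limit set of their intersection. So if such limit sets have a common point, an infinite order element preserves each of them, and they have a second common point. A member containing one fixed point of an infinite order element $g$ is preserved by a power of $g$ and contains both fixed points.
\end{itemize}
A member that is not a line has no isolated points.

If $u$ is a function on a subset of $Z$, let $gu=u\circ g^{-1}$, and let $\cS(u)$ be the set of members on which $u$ is nonconstant. We identify a set with its indicator function and add modulo $2$. For a clopen set $U$, the set $\cS(U)$ is finite by (P1). A clopen set is \emph{trivial} if it is $\emptyset$ or $Z$.

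A \emph{one-point cut} at $\xi$ is a nonconstant, locally constant $u\colon Z\setminus\{\xi\}\to\{0,1\}$ such that every member of $\cS(u)$ contains $\xi$. By (P2) it restricts to a cut along $\{\xi,\eta\}$ for some $\eta$. In particular, a nontrivial clopen set $U$ gives a cut if the members of $\cS(U)$ have a common point. This includes the case $\cS(U)=\emptyset$.

Suppose $G$ acts on a set $\Omega$ with finite stabilizers and finitely many orbits. Then there is a boundedly finite-to-one, coarsely equivariant map $\loc\colon\Omega\to X$, the \emph{location}. This applies to any finite union of orbits of nontrivial clopen sets. For such a family, every geodesic from $U$ to its complement passes uniformly close to $\loc(U)$, and the convergence property gives:
\begin{itemize}
\item[(L)] $\loc(U_n)\to p$ if and only if $U_n\to p$ after some of the $U_n$ are replaced by their complements.
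\end{itemize}

\subsection{Splittings}\label{sec:split}
By \cite{Dun85}, $G$ acts minimally and cocompactly on a tree with finite edge stabilizers and finite or one-ended vertex stabilizers. Call the one-ended vertex stabilizers the \emph{factors} of $G$. They are quasiconvex, and each is the stabilizer of its limit set. These limit sets are exactly the components of $Z$ with more than one point \cite[Section 1]{Bow98}.

Each edge of the tree divides $Z$ into two nontrivial clopen sets, called \emph{halves}. Distinct components are separated by a half. A one-point component has a neighborhood basis of halves. If $E$ is the limit set of a factor $A$, then $Z\setminus E$ is a disjoint union of halves that form finitely many $A$--orbits. We call these \emph{adjacent} to $E$.

Let $A$ be a one-ended hyperbolic group and $E=\partial A$. Then $E$ is connected, locally connected and has no cut points \cite{BeMe91,Swa96}. Suppose $A$ acts minimally on a tree with two-ended edge stabilizers. Write $\Lambda_e$ and $\Lambda_v$ for the limit sets of the edge and vertex stabilizers. The following description is standard \cite[Section 1]{Bow98}, \cite{KK00}.

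Each edge $e$ divides $E$ into two closed \emph{sides} meeting in the pair $\Lambda_e$. The sides facing a given end of the tree intersect in a point, and those facing a vertex $v$ intersect in $\Lambda_v$. For the edges at $v$, the sides facing away from $v$ are the \emph{far sides}. They form a null family that covers $E\setminus\Lambda_v$. They are disjoint outside $\Lambda_v$, and the far side of $e$ meets $\Lambda_v$ in $\Lambda_e$.

\begin{reftheorem}[Bowditch \cite{Bow98}]
If $E$ is not a circle, then $A$ has such an action on a tree $J$, possibly a point, in which each vertex group $A_v$ is quasiconvex and is of one of three types: two-ended, hanging Fuchsian, or a non-elementary group such that no pair of points of $E$ separates two points of $\Lambda_v$. The group $\Homeo(E)$ acts on $J$, compatibly with the sets $\Lambda_v$ and $\Lambda_e$.
\end{reftheorem}

Groups of the first two types are virtually free, so their limit sets are totally disconnected. Vertices of the third type are usually called rigid. We call them \emph{solid}, to avoid a clash of terms. For solid $v$, let $\pat_v$ be the line pattern in $A_v$ consisting of the $\Lambda_e$ with $e$ incident to $v$.

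\begin{lemma}\label{lem:solid}
If $v$ is solid, then $\pat_v$ has no cut pairs, and $A_v$ is elliptic in every action of $A$ on a tree with elementary edge stabilizers.
\end{lemma}
\begin{proof}
Suppose $u$ is a cut of $\pat_v$ along $\{\xi,\eta\}$. Extend it over the far side of each edge $e$ by its value on $\Lambda_e\setminus\{\xi,\eta\}$, or by $0$ if $\Lambda_e=\{\xi,\eta\}$. The far sides form a null family, so the extension is locally constant on $E\setminus\{\xi,\eta\}$. Thus $\{\xi,\eta\}$ separates two points of $\Lambda_v$, a contradiction.

If $A_v$ is not elliptic, some $g\in A_v$ translates along an axis. Let $e$ be an edge of the axis. No power of $g$ fixes $e$, so the fixed points of $g$ are not in $\Lambda_e$. They are therefore separated by $\Lambda_e$, again a contradiction.
\end{proof}

A \emph{hierarchy} for $G$ is a sequence $\cG_0=\{G\},\cG_1,\dots,\cG_h$ of families of subgroups. For $i<h$, each group in $\cG_i$ acts cocompactly on a tree, possibly a point, with elementary edge stabilizers, and $\cG_{i+1}$ consists of the vertex stabilizers. The groups in $\cG_h$ are \emph{terminal}. So $G$ is constructible if it has a hierarchy whose terminal groups are elementary or virtually Fuchsian. Restricting the hierarchy shows that quasiconvex subgroups of constructible groups are constructible.

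\subsection{Uniform Groups and Models}
A subgroup $Q<\Homeo(Z,\pat)$ is \emph{admissible} if it contains the image of $G$. It is \emph{uniform} if for every sequence $\phi_n\in Q$ there are $g_n\in G$ such that a subsequence of $g_n\phi_n$ converges uniformly to a homeomorphism.

A \emph{model} for $Q$ is a connected, locally finite graph $Y$ with an action of $Q$, such that $G$ acts properly and cocompactly and the induced action of $Q$ on $\partial Y=Z$ is the given one. If $Q$ has a model, then $Q<\QI(G,\pat)$, and $Q$ is uniform by the Arzel\`a--Ascoli Theorem. If $\QI(G,\pat)$ has a model, then $\pat$ is rigid, because quasi-isometries with the same boundary map are at bounded distance.

A \emph{marking} for $Q$ is a nonempty $Q$--set $\Omega$ on which $G$ acts with finite stabilizers and finitely many orbits, such that $\loc(\omega_n)\to p$ implies $\loc(\phi\omega_n)\to\phi p$ for all $\phi\in Q$ and $p\in Z$. Define an equivalence relation on $\Omega$ by
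\[\omega\approx\omega'\iff\sup_{\phi\in Q}d(\loc(\phi\omega),\loc(\phi\omega'))<\infty.\]

\begin{lemma}\label{lem:model}
An admissible group $Q$ has a model in each of these cases:
\begin{enumerate}
\item It has a marking whose elements are all equivalent.
\item It is uniform, and some member of $\pat$ is not $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a connected $G$--invariant graph with vertex set $\Omega$ and finitely many orbits of edges. Add all $Q$--translates of its edges. Adjacent vertices still have boundedly close locations, so the new graph is locally finite. The condition on limits identifies the boundary action.

(2) The $Q$--orbit of any finite tuple of members is a finite union of $G$--orbits. Indeed, if $g_n\phi_n$ converges to a homeomorphism, then $g_n\phi_nP$ takes finitely many values by (P1).

By the convergence property there are disjoint members $P$ and $P'$. Let $\Omega$ be the $Q$--orbit of $(P,P')$. Its $G$--stabilizers are finite, and a pair is located near both of its hulls. If a sequence of pairs has locations converging to $p$, then by the convergence property one can choose an entry of each pair so that these entries converge to $p$. Hence $\Omega$ is a marking. Its elements are all equivalent by the first paragraph.
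\end{proof}

\section{Periodic Cut Pairs}\label{sec:periodic}

In this section $\pat$ is any pattern in any non-elementary hyperbolic group.

\subsection{Zooming In}\label{sec:zoom}
Let $B$ be either a nonempty set of at most $N$ vertices of $X$, or the vertex set of a geodesic line. Choose $C$, large in terms of $X$ and $N$, such that for every vertex $x$ some $z\in Z$ satisfies $(z|b)_x\leq C$ for all $b\in B$. To see that $C$ exists, translate $N+1$ fixed points of $Z$ by $x$, and note that each $b$ has a large product with at most one of them. For a line, apply this to its two ends. The \emph{shadow} of $x$ is
\[\Sh(x)=\{z\in Z\mid (z|b)_x\leq C+1\text{ for all }b\in B\}.\]
Shadows of adjacent vertices intersect. If $x_n\to p\in Z$ then $\Sh(x_n)\to p$. If $B$ is a line and a geodesic $(a,a')$ is far from $B$, then $a$ and $a'$ lie in the shadow of a vertex of $(a,a')$ nearest to $B$.

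Let $u$ be a $\{0,1\}$--valued function on $Z$, or on the complement of the ends of $B$ if $B$ is a line. A vertex $x$ is \emph{mixed} if $u$ is nonconstant on $\Sh(x)$. Its \emph{depth} is $d(x,B)$.

\begin{lemma}\label{lem:zoom}
Let $(B_n,u_n)$ be a sequence of such data, with $N$ and $C$ fixed. Suppose that the vertex $1$ is mixed, that its depth $D_n$ tends to infinity, and that no mixed vertex within distance $n$ of $1$ is deeper. Then, along a subsequence, $B_n$ converges to a finite set $\Xi\subset Z$, and $u_n$ converges locally uniformly on $Z\setminus\Xi$ to a nonconstant, locally constant function.
\end{lemma}
\begin{proof}
The set $\Xi$ exists by compactness. It is one point if the $B_n$ are lines.

Fix $y\notin\Xi$. For large $n$ the products $(y|b)_1$ with $b\in B_n$ are bounded by some $m$. Let $x$ be the vertex at distance $t$ along a ray from $1$ to $y$. If $t$ is large in terms of $m$, then for all $b\in B_n$,
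\[d(x,b)\geq d(1,b)+t-2m-O(1)>D_n.\]
So $x$ is not mixed for large $n$. A geodesic from $b$ to any $y'$ with $(y|y')_1>t$ passes within $O(1)$ of $x$. Hence $\Sh(x)$ contains a neighborhood of $y$ independent of $n$, and $u_n$ is constant there. A diagonal argument gives a locally constant limit. It is nonconstant because the shadows of $1$ stay in a compact subset of $Z\setminus\Xi$.
\end{proof}

For a cut we always take $B$ to be a geodesic $\gamma$ joining the cut pair.

\begin{corollary}\label{cor:deep}
Suppose a cut $u$ has mixed vertices of unbounded depth. Then there are $g_n\in G$ and $\zeta\in Z$ such that $g_n\gamma\to\zeta$ and $g_nu$ converges locally uniformly to a one-point cut $u'$ at $\zeta$. Moreover, $\cS(u')\subset g_n\cS(u)$ for large $n$.
\end{corollary}
\begin{proof}
Start at a mixed vertex of depth at least $n$. As long as possible, move to a deeper mixed vertex at distance at most $n$. An infinite sequence of moves would be a quasi-geodesic ray diverging from $\gamma$. Its shadows would converge to a point near which $u$ is constant, which is impossible. So the process stops at some $x_n$.

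Put $g_n=x_n^{-1}$ and apply Lemma~\ref{lem:zoom}. If the limit $u'$ is nonconstant on $P$, then so is $g_nu$ for large $n$. Then $P$ contains the ends of $g_n\gamma$, and hence contains $\zeta$.
\end{proof}

\subsection{Closing Up a Cut}

\begin{lemma}\label{lem:extend}
If some cut extends continuously to $Z$, then there is a periodic cut.
\end{lemma}
\begin{proof}
Let $V$ be clopen and let $g$ have infinite order. On a compact subset of $Z\setminus\Fix(g)$, all but finitely many of the functions $g^kV$ are constant. So
\[\Sigma(g,V)=\sum_{k\in\mathbb Z}g^kV\]
defines, up to an additive constant, a locally constant function on $Z\setminus\Fix(g)$. Applying $g$ changes it by a constant, so it is $g^2$--invariant.

Let $\{\xi,\eta\}$ be the given cut pair, and let the clopen set $U$ be the extension of the cut.

Suppose first that the members of $\cS(U)$ have a common point. Choose an infinite order $g$ preserving each of them, and choose $a\in U$ and $b\notin U$ outside $\Fix(g)$. After replacing $g$ by a power, no $g^kU$ with $k\neq0$ separates $a$ from $b$. Then $\Sigma(g,U)$ separates $a$ from $b$ and is constant on every member outside $\cS(U)$. It is a periodic cut.

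Suppose now that there is no common point. A member of $\cS(U)$ not containing both $\xi$ and $\eta$ has one of them as an isolated point, so it is a line. Lines that intersect are equal. Thus $\cS(U)$ consists of disjoint lines $l\ni\xi$ and $l'\ni\eta$, together with a set $\cP$ of members containing both points. By (P2) there are infinite order elements $w$ and $w'$ with fixed sets $l$ and $l'$ that preserve each member of $\cP$.

Choose $a\in U$ and $b\notin U$ outside $l\cup l'$. Choose disjoint neighborhoods of the four points of $l\cup l'$ that miss $a$ and $b$, and on each of which $U$ is constant. Replace $w$ and $w'$ by powers that play ping-pong on these neighborhoods. Every nontrivial element of the free group $\langle w,w'\rangle$ then takes $a$ and $b$ into the same neighborhood. So no translate of $U$ by such an element separates $a$ from $b$.

Put $g=w'w$ and $V=U+w'U$. Then $\Sigma(g,V)$ separates $a$ from $b$. A sum of two nonconstant functions on a two-point set is constant. Hence the only members outside $\cP$ on which $V$ is nonconstant are $l$ and $w'l=gl$. Exactly two terms of $\Sigma(g,V)$ are nonconstant on each $g^kl$, so the sum is constant there. The members of $\cP$ contain $\Fix(g)$. Thus $\Sigma(g,V)$ is a periodic cut.
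\end{proof}

The next proof adapts the pigeonhole argument used for line patterns in \cite{CM11}.

\begin{lemma}\label{lem:closing}
If the mixed vertices of some cut have bounded depth, then there is a periodic cut.
\end{lemma}
\begin{proof}
Let $u$ be the cut, along $\{\xi,\eta\}$. By Lemma~\ref{lem:extend} we may assume that $u$ does not extend continuously to $\xi=\gamma(+\infty)$. By hypothesis there is $r$ such that $u(a)=u(b)$ whenever a geodesic $(a,b)$ stays $r$ away from $\gamma$. Give a member the \emph{label} $*$ if it contains $\xi$ and $\eta$. Otherwise label it by the value of $u$ on it.

Say that $z$ \emph{projects} to $i\in\mathbb Z$ if some ray from $\gamma(i)$ to $z$ moves away from $\gamma$ at unit speed. This depends only on the part of $\gamma$ within $O(1)$ of $\gamma(i)$. Every $z\neq\xi,\eta$ has a projection, unique up to $O(1)$. Let $Z[s,t]$ be the compact set of points with a projection in $[s,t]$.

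Fix a large $L$. The \emph{type} of $s\in\mathbb Z$ is the translate by $\gamma(s)^{-1}$ of the following data:
\begin{itemize}
\item the path $\gamma[s-10L,s+10L]$;
\item the restriction of $u$ to $Z[s-5L,s+5L]$;
\item the labeled members whose hulls meet the $L$--ball about $\gamma(s)$.
\end{itemize}
There are finitely many types, by (P1) and the choice of $r$. Since $u$ is nonconstant near $\xi$, there are $s$ and $t>s+20L$ of the same type with $u$ nonconstant on $Z[s,t]$.

Put $g=\gamma(t)\gamma(s)^{-1}$. The path $\sigma=\bigcup_kg^k\gamma[s,t]$ contains each $g^k\gamma[s-10L,t+10L]$. It is a local geodesic, and hence a quasi-geodesic with constants independent of $L$. So $g$ has infinite order and $\sigma$ joins its fixed points.

The sets $Z_k=g^kZ[s-L,t+L]$ form a locally finite closed cover of $Z\setminus\Fix(g)$, in which only consecutive sets meet. Since $s$ and $t$ have the same type, the functions $g^ku|_{Z_k}$ agree on overlaps. They define a nonconstant, locally constant, $g$--invariant function $u'$.

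Let $P$ be a member, and let $\lambda_k$ be the label of $g^{-k}P$. If $\hull(P)$ meets the $L$--ball about $g^k\gamma(t)$, then $\lambda_k=\lambda_{k+1}$. Suppose $u'(a)\neq u'(b)$ for some $a\in P\cap Z_j$ and $b\in P\cap Z_k$, with $k-j\geq0$ minimal. For $j\leq i<k$ the geodesic $(a,b)$ passes within $O(1)$ of $g^i\gamma(t)$. Hence $\lambda_j=\lambda_k$, and this label must be $*$.

If $\lambda_i=*$ then $g^i\gamma\subset\hull(P)$, so $\lambda_{i\pm1}=*$. Therefore all the labels are $*$, and $\sigma\subset\hull(P)$. So $P$ contains $\Fix(g)$, and $u'$ is a periodic cut.
\end{proof}

\begin{theorem}\label{thm:periodic}
A pattern with a cut pair has a periodic cut pair.
\end{theorem}
\begin{proof}
Suppose there are cuts but no periodic ones. By the two lemmas, no cut extends continuously to $Z$, and every cut has mixed vertices of unbounded depth. Corollary~\ref{cor:deep} gives a one-point cut. Choose a one-point cut $u$, at $\xi$ say, with $\cP=\cS(u)$ of least cardinality.

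\emph{Step 1: Cuts on halves.}
A \emph{local cut} on a half $H$ is a locally constant $v\colon H\to\{0,1\}$ such that the members of $\cS(v)$, if any, have a common point outside $H$. Then $\cS(v)$ is a subset of the finite set $\cS(H)$.

Suppose two local cuts on $H$ satisfy $\cS(v)=\cS(v')$ and take the same values on the other members of $\cS(H)$. Extend $v+v'$ by zero. The result is continuous on $Z$, and is nonconstant only on members of $\cS(v)$. It cannot be a cut, so it is zero. Hence each half carries finitely many local cuts. As there are finitely many orbits of halves, there is $r$ such that:
\begin{itemize}
\item[($\dagger$)] A local cut on $H$ takes equal values at any two points of $H$ joined by a geodesic that stays $r$ away from $\loc(H)$.
\end{itemize}

The restriction of $u$ to a half missing $\xi$ is a local cut. If $\{\xi\}$ were a component of $Z$, any two other points would lie in such halves located arbitrarily near $\xi$, and ($\dagger$) would make $u$ constant. So $\xi$ lies in the limit set $E$ of a factor $A$. As $E\setminus\{\xi\}$ is connected, we may assume that $u$ vanishes on it.

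\emph{Step 2: A minimal cut.}
Let $\cR$ be the family of clopen subsets $W$ of $Z\setminus E$ such that each member outside $\cP$ is contained in $W$ or disjoint from it. It contains $u^{-1}(1)$, because a member containing $\xi$ contains a second point of $E$ by (P2).

The sets of $\cR$ restrict to local cuts on each half adjacent to $E$, so they have finitely many restrictions there. Hence $\cR$ is closed under arbitrary intersections, as well as under differences. It follows that each of its sets is a disjoint union of \emph{atoms}, that is, minimal nonempty sets of $\cR$.

Replace $u$ by an atom $W\subset u^{-1}(1)$. The only point of $E$ at which $W$ can accumulate is $\xi$. So $W$ is again a one-point cut at $\xi$, and $\cS(W)=\cP$ by minimality.

Let $K$ be the group of elements of $A$ preserving each member of $\cP$. It permutes the atoms. The stabilizer of $W$ in $K$ is finite. Otherwise it would contain an infinite order element, and $W$ would accumulate at both of its fixed points.

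\emph{Step 3: The contradiction.}
Regard $W$ as a cut along $\{\xi,\eta\}$, with $\eta\in E$ given by (P2). Apply Corollary~\ref{cor:deep} to get distinct elements $g_n$ and a one-point cut $u'$ at $\zeta$. By minimality, $\cS(u')=g_n\cP$ for large $n$. Pass to a subsequence on which $g_nP$ is constant for each $P\in\cP$. Choose $a,b\neq\zeta$ with $u'(a)=1$ and $u'(b)=0$. We may assume that $a\in g_nW$ and $b\notin g_nW$ for all $n$.

Suppose the sets $g_nE$ take infinitely many values. Then $g_nE\to\zeta$ along a subsequence, so $\hull(g_nE)$ becomes far from the geodesic $(a,b)$. Thus $a$ and $b$ lie in one half adjacent to $g_nE$, located far from $(a,b)$. This contradicts ($\dagger$).

So we may assume that $g_nE$ is constant. Then $g_1^{-1}g_n\in K$. The atoms $g_1^{-1}g_nW$ all contain $g_1^{-1}a$, so they are equal. Hence $W$ has infinite stabilizer in $K$, contrary to Step 2.
\end{proof}

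\section{Clopen Sets in the Absence of Cut Pairs}\label{sec:clopen}

In this section $\pat$ has no cut pairs and $Q$ is an admissible group.

\subsection{Bounded Complexity}
A set $V$ of vertices of $X$ \emph{represents} a clopen set $U$ if $V$ accumulates only on $U$ and its complement accumulates only on $Z\setminus U$. The sets that represent clopen sets are exactly those with finite edge coboundary $\delta V$. Let $\|U\|$ be the least value of $|\delta V|$ over all $V$ representing $U$. It vanishes exactly when $U$ is trivial.

\begin{proposition}\label{prop:bounded}
$\|U\|$ is bounded in terms of $\pat$ and $|\cS(U)|$.
\end{proposition}
\begin{proof}
Let $U$ be nontrivial with $|\cS(U)|\leq k$. Since there are no cuts, $\cS(U)\neq\emptyset$. Choose a vertex $b_P\in\hull(P)$ for each $P\in\cS(U)$. Let $B$ consist of:
\begin{itemize}
\item the points $b_P$;
\item a center of each triangle that they span;
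\item for all $P,P'\in\cS(U)$, a vertex of $\hull(P)$ nearest to $b_{P'}$.
\end{itemize}
The size of $B$ is bounded in terms of $k$. Every point of $B$ is within $O(1)$ of a geodesic between two of the $b_P$.

Take shadows with respect to $B$. There are finitely many mixed vertices for $U$. The set $V=\{x\mid\Sh(x)\subset U\}$ represents $U$, and every edge of $\delta V$ has a mixed endpoint. So it suffices to bound the depth of the mixed vertices.

Suppose there is no bound. Translating a deepest mixed vertex to $1$ gives a sequence $(B_n,U_n)$ as in Lemma~\ref{lem:zoom}, with limits $\Xi$ and $u$. Each point of $\Xi$ is a limit of points of the form $b_P$. If there were three such limits, the corresponding centers would stay bounded, whereas $d(1,B_n)\to\infty$. So $|\Xi|\leq2$.

If $P\in\cS(u)$, then $P\in\cS(U_n)$ for large $n$. A sequence converging to a point outside $P$ has bounded projection to $\hull(P)$, so for the same reason $\Xi\subset P$. Thus $u$ is a cut or a one-point cut, a contradiction.
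\end{proof}

\subsection{Tame Sets}
A coboundary of bounded size may consist of several clusters far from each other. Call a clopen set \emph{tame} if its $Q$--orbit is a finite union of $G$--orbits. Tame sets take the place of the indecomposable cut sets of \cite{CM11}.

\begin{proposition}\label{prop:tame}
Every clopen set is a finite sum of tame sets.
\end{proposition}
\begin{proof}
We work modulo complements. Suppose $\|U_n\|$ is bounded. We claim that, along a subsequence,
\begin{equation}\label{eq:clusters}
U_n=\sum_{i=1}^m g_n^iU^i,
\end{equation}
where the $U^i$ are fixed nontrivial clopen sets, $d(g_n^i,g_n^j)\to\infty$ for $i\neq j$, and the norm of every subsum is the sum of the norms of its terms.

Indeed, along a subsequence, a smallest coboundary for $U_n$ is a union of translates of fixed finite sets of edges that move apart. A set of edges is a coboundary exactly when every relator loop of a finite presentation meets it an even number of times. So each cluster is a coboundary, and defines a set $U^i$. The statement about norms follows from minimality.

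Call a sequence of clopen sets \emph{negligible} if, up to complements, it eventually lies in every neighborhood of some finite set. This property is preserved by sums and by applying a fixed homeomorphism. A constant negligible sequence is trivial, since $Z$ is perfect. By (L), each term of \eqref{eq:clusters} is constant or negligible along a subsequence.

Elements of $Q$ preserve $|\cS(U)|$, so $s(U)=\max_{\phi\in Q}\|\phi U\|$ is finite by Proposition~\ref{prop:bounded}. We induct on $s(U)$. If $U$ is not tame, choose sets $U_n=\phi_nU$ in distinct $G$--orbits. Then $m\geq2$ in \eqref{eq:clusters}. Since $U$ is a sum of $Q$--translates of the $U^i$, it suffices by symmetry to prove $s(U^1)<s(U)$.

We may assume $g_n^1=1$. Choose $\theta\in Q$ with $\|\theta U^1\|=s(U^1)$. Then
\[\theta U_n=\theta U^1+N_n,\]
where $N_n$ is a negligible sequence of nontrivial sets. Applying \eqref{eq:clusters} to the sequence $\theta U_n$, we can also write $\theta U_n=U'+N_n'$, with $U'$ fixed, $N_n'$ negligible, and $\|\theta U_n\|=\|U'\|+\|N_n'\|$. The constant sequence $U'+\theta U^1$ is negligible. So $U'=\theta U^1$ and $N_n'=N_n$. Therefore
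\[s(U)\geq\|\theta U^1\|+\|N_n\|>s(U^1).\qedhere\]
\end{proof}

Write one half from each $G$--orbit as a sum of tame sets. Let $\cU$ consist of all $Q$--translates of the nontrivial summands and their complements. It is a finite union of $G$--orbits, and its sets separate any two components of $Z$. If $G$ has infinitely many ends, then $\cU$ is a marking for $Q$ by (L). If $G$ is one-ended, it is empty.

\subsection{Anchors}
Let $E$ be the limit set of a factor $A$, and let $Q_E$ be its stabilizer in $Q$. Let $\cU_E$ be the family of sets that are maximal among the sets of $\cU$ disjoint from $E$. It is $Q_E$--invariant.

\begin{lemma}
$\cU_E$ covers $Z\setminus E$ and is a finite union of $A$--orbits. Hence it is a null family that accumulates only on $E$.
\end{lemma}
\begin{proof}
Each point outside $E$ lies in some $U\in\cU$ missing $E$. By (L), only finitely many sets of $\cU$ contain $U$ and miss $E$, so one of them is maximal.

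Suppose $U_n\in\cU_E$ lie in distinct $A$--orbits. Translate them by $A$ so that their locations have bounded projection to $A$. Along a subsequence, $U_n\to p\notin E$. Then $U_n$ is eventually a proper subset of a set of $\cU_E$ containing $p$, contrary to maximality.
\end{proof}

An \emph{anchor} of $U\in\cU_E$ is a closed set $\alpha\subset E$, with at least two points, such that
\[\sup_{\phi\in Q_E}d\bigl(\loc(\phi U),\hull(\phi\alpha)\bigr)<\infty.\]

\begin{lemma}\label{lem:anchor}
Each $U\in\cU_E$ has finitely many anchors with empty intersection.
\end{lemma}
\begin{proof}
Join two sets of $\cU_E$ by an edge if they intersect, or if some member disjoint from $E$ meets both. The union of $V\in\cU_E$ with the members of $\cS(V)$ that miss $E$ is a compact subset of $Z\setminus E$, so the graph is locally finite. The group $Q_E$ acts on it. There are finitely many $A$--orbits of edges, so adjacent vertices have boundedly close locations.

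Let $\Gamma$ be the component of $U$, and let $K$ be its stabilizer in $A$. All vertices of $\Gamma$ have the same anchors. The group $K$ acts properly and cocompactly on $\Gamma$, so the sets in $\Gamma$ accumulate only on $\Lambda K$.

\emph{Case 1: $K$ is elementary.}
Let $W$ be the union of the sets in $\Gamma$. It is clopen in $Z\setminus\Lambda K$. Let $\cP$ be the set of members meeting both $W$ and $E$. Every other member is contained in $W$ or disjoint from it.

The pairs $(P,V)$ with $V\in\cU_E$ and $P$ meeting both $V$ and $E$ are permuted by $Q_E$, and they form finitely many $A$--orbits. So $P\cap E$ is an anchor of $U$ for each $P\in\cP$.

Suppose $I=E\cap\bigcap_{P\in\cP}P$ is nonempty. It has at least two points by (P1) and (P2). It is $K$--invariant, so it contains $\Lambda K$. Then $W$ is a cut along any pair in $I$ containing $\Lambda K$. Hence $I$ is empty, and by compactness finitely many of these anchors suffice.

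\emph{Case 2: $K$ is non-elementary.}
Then $\Gamma$ is a non-amenable graph. So the $n$--step transition probabilities of simple random walk on it are at most $c\rho^n$ for some $c$ and some $\rho<1$ \cite[Section 10]{Woe00}. Balls in $X$ grow at most exponentially. By the Borel--Cantelli Lemma, the location of the walk almost surely moves away from $1$ at least linearly. Its steps are bounded, so it converges to a point of $E$.

Let $\nu_V$ be the distribution of the limit when the walk starts at $V$. This is defined for every $V$ in a non-amenable component. Since $\cU$ is a marking, $\phi_*\nu_V=\nu_{\phi V}$ for $\phi\in Q_E$.

These measures have no atoms. Otherwise $\nu_V(\{z\})$ attains a positive maximum $m$ over $z\in E$ and $V$ in a given component, because the component has finitely many orbits of vertices. The function $V\mapsto\nu_V(\{z\})$ is harmonic. By the maximum principle, $\{z\mid\nu_V(\{z\})=m\}$ is independent of $V$. This is a nonempty finite set invariant under a non-elementary group, which is impossible.

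There are finitely many $A$--orbits of these measures. So for each $\epsilon>0$, a closed set of $\nu_V$--measure at least $\epsilon$ has its hull uniformly close to $\loc(V)$. By equivariance, every closed subset of $E$ of positive $\nu_U$--measure is an anchor of $U$. Take two disjoint ones.
\end{proof}

\begin{corollary}\label{cor:anchor}
Let $\theta_n\in Q_E$.
\begin{enumerate}
\item If $O$ is a neighborhood of $z\in E$ and $\diam\theta_n(O\cap E)\to0$, then $\diam\theta_nO'\to0$ for some neighborhood $O'$ of $z$ in $Z$.
\item If $\theta_n|_E$ converges uniformly to a homeomorphism $\theta$, then $\theta_nU$ takes finitely many values for each $U\in\cU_E$.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose anchors as in Lemma~\ref{lem:anchor} for representatives of the $A$--orbits in $\cU_E$, and translate them. One bound then works for all the chosen anchors.

(1) There is a neighborhood $O'\subset O$ of $z$ such that every set of $\cU_E$ meeting $O'$ has a chosen anchor inside $O$. Otherwise there would be exceptions $a_jU$ with $U$ fixed, $a_j\in A$, $a_j\to z$ and $a_j^{-1}\to q$. But some chosen anchor $\alpha$ of $U$ misses $q$, and then $a_j\alpha\to z$.

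Along any subsequence with $\theta_n(O\cap E)\to p$, the hulls of the images of these anchors converge uniformly to $p$. So do the locations of the images of the sets meeting $O'$. By (L), $\theta_nO'\to p$.

(2) Otherwise $\loc(\theta_nU)\to p$ along a subsequence. Then $p\in\theta\alpha$ for every anchor $\alpha$ of $U$, contrary to Lemma~\ref{lem:anchor}.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

\subsection{Twisting Along a Cut Pair}\label{sec:twist}
The following construction extends the shearing maps of \cite{CM11}.

\begin{proposition}\label{prop:twist}
If a pattern $\pat$ in a non-elementary hyperbolic group has a periodic cut pair, then it is not rigid, and $\Homeo(Z,\pat)\neq\QI(G,\pat)$.
\end{proposition}
\begin{proof}
Let $u$ be a $g$--invariant cut along $\Fix(g)$, and put $W=u^{-1}(1)$. Replace $g$ by a power preserving every member that meets $\Fix(g)$. Let $\tau$ be the homeomorphism equal to $g$ on $W$ and to the identity elsewhere. It preserves each member meeting $\Fix(g)$. Any other member $P$ is contained in $W$ or disjoint from it, so it is sent to $gP$ or to $P$. Thus $\tau$ preserves $\pat$.

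The group $\langle g\rangle$ acts properly and cocompactly on $(G\cup Z)\setminus\Fix(g)$. Extend $u$ to a $g$--invariant locally constant function on this space, and let $V$ be the set of vertices with value $1$. Then $\delta V$ is finite modulo $\langle g\rangle$, so $g$ moves its edges a bounded distance. The bijection equal to $g$ on $V$ and to the identity elsewhere is therefore biLipschitz. It induces $\tau$.

Choose a distinct triple $t$ in $W$ and another, $t'$, in $u^{-1}(0)$. The distance between the centers of $\tau^nt=g^nt$ and $\tau^nt'=t'$ tends to infinity. So the $\tau^n$ are not induced by quasi-isometries with uniform constants, and $\pat$ is not rigid.

Finally, choose $h_n\in G$ such that the sets $h_n(\overline W\cup t')$ are pairwise disjoint and have diameters tending to zero. The map equal to $h_n\tau^nh_n^{-1}$ on each $h_nW$, and to the identity elsewhere, is a homeomorphism. It translates any member contained in some $h_nW$, and preserves all other members. The triples $h_nt$ and $h_nt'$ show that it is not induced by a quasi-isometry.
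\end{proof}

\subsection{One Component at a Time}
In this subsection $\pat$ has no cut pairs, $Q$ is admissible, and $E$ is the limit set of a factor $A$. If $E$ is not a circle, let $J$ be Bowditch's tree for $A$. For a solid vertex $v$, the stabilizer of $\Lambda_v$ in $Q$ restricts to a group $Q_v$ of homeomorphisms of $\Lambda_v$. It is admissible for $(A_v,\pat_v)$. \emph{We assume that every $Q_v$ is uniform.}

\begin{lemma}[Long segments collapse]\label{lem:neck}
Let $\theta_n\in Q_E$. Let $\sigma_n$ be geodesic segments in a bounded neighborhood of $A$, with lengths tending to infinity. Along a subsequence there are $a_n\in A$ such that the endpoints of $a_n^{-1}\sigma_n$ converge to distinct points $\xi,\eta\in E$, and $\theta_na_n$ converges to a constant, locally uniformly on $Z\setminus\{\xi,\eta\}$.
\end{lemma}
\begin{proof}
\emph{Step 1: Choosing $a_n$.}
Let $D$ be a countable dense subset of $E$. If $E$ is not a circle, assume that $D$ contains every $\Lambda_e$ and infinitely many points of every solid $\Lambda_v$. Let $\cF$ be the countable family consisting of the members of $\pat$, the sets of $\cU_E$ and the points of $D$.

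For each $F\in\cF$, mark the first and last points of the nearest point projection of $\theta_n^{-1}F$ to $\sigma_n$. A diagonal argument gives $x_n\in\sigma_n$ whose distance from the endpoints, and from the two marks of any fixed $F$, tends to infinity. Take $a_n\in A$ near $x_n$, and replace $\theta_n$ and $\sigma_n$ by $\theta_na_n$ and $a_n^{-1}\sigma_n$. Along a subsequence the endpoints converge to distinct $\xi,\eta\in E$.

For $F\in\cF$, any subsequential Hausdorff limit of $\theta_n^{-1}F$ either is contained in $\{\xi,\eta\}$ or contains both points. For if it contained a third point and missed $\xi$, say, then the mark on the side of $\xi$ would stay bounded. Since $\pat$ and $\cU_E$ are null families, this gives:
\begin{itemize}
\item[(i)] For $y\in D$, the sequence $\theta_n^{-1}y$ accumulates only in $\{\xi,\eta\}$.
\item[(ii)] If $F\in\cU_E$, or if $F$ is a member not containing both $\xi$ and $\eta$, then $\diam\theta_nF\to0$.
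\end{itemize}

\emph{Step 2: Continua collapse.}
Let $M\subset E\setminus\{\xi,\eta\}$ be a continuum, and put $M_n=\theta_nM$. We claim that $\diam M_n\to0$. Otherwise, pass to a subsequence converging to a continuum $M_\infty$ with more than one point. By (i), each point of $D$ lies in only finitely many $M_n$. This is impossible if $E$ is a circle.

So consider $J$. For each edge $e$, the set $M_n$ eventually misses $\Lambda_e$ and lies on one side of $e$. After a diagonal argument this side is eventually constant. Orient $e$ toward it. No vertex has two outgoing edges, so all edges point toward one end or one vertex. The set $M_\infty$ lies in all the chosen sides. Hence the edges point toward a vertex $v$, with $M_\infty\subset\Lambda_v$, and $v$ is solid.

The far sides at $v$ form a null family, and each of them eventually misses $M_n$. If $M_n$ meets the far side of $e$, then it is contained in that side or meets $\Lambda_e$. Therefore
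\[\diam M_n\leq\diam(M_n\cap\Lambda_v)+o(1).\]

Along a subsequence, $\theta_n^{-1}\Lambda_v=b_n\Lambda_w$ for a fixed solid vertex $w$ and some $b_n\in A$. The maps $\chi_n=b_n^{-1}\theta_n^{-1}\colon\Lambda_v\to\Lambda_w$ satisfy $\chi_n\chi_1^{-1}\in Q_w$. Since $Q_w$ is uniform, we may change $b_n$ by elements of $A_w$ and assume that $\chi_n$ converges uniformly to a homeomorphism.

Since $D\cap\Lambda_v$ is infinite, (i) shows that $b_n$ has no constant subsequence. So we may assume $b_n\to p$ and $b_n^{-1}\to q$. With at most one exception, the points $y\in D\cap\Lambda_v$ satisfy $\theta_n^{-1}y=b_n\chi_ny\to p$. Hence $p\in\{\xi,\eta\}$, and so $b_n^{-1}M\to q$. It follows that
\[M_n\cap\Lambda_v=\chi_n^{-1}(b_n^{-1}M\cap\Lambda_w)\]
has diameter tending to zero. This contradiction proves the claim.

\emph{Step 3: The limit is constant.}
Every point of $Z\setminus\{\xi,\eta\}$ has a neighborhood $O$ with $\diam\theta_nO\to0$. For points of $E$, this follows from local connectedness of $E$, Step 2 and Corollary~\ref{cor:anchor}(1). For other points it follows from (ii).

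So a subsequence of $\theta_n$ converges locally uniformly to a locally constant map $\psi\colon Z\setminus\{\xi,\eta\}\to Z$. By (ii), $\psi$ is constant on each member not containing both $\xi$ and $\eta$. If $\psi$ were nonconstant, any nonempty fiber would be a cut.
\end{proof}

\begin{proposition}\label{prop:factor}
For every sequence $\phi_n\in Q_E$ there are $g_n\in A$ such that a subsequence of $g_n\phi_n|_E$ converges uniformly to a homeomorphism.
\end{proposition}
\begin{proof}
Call a sequence $\theta_n\in Q_E$ \emph{normalized} if there are triples $t_n$ in $E$ such that $t_n$ and $\theta_nt_n$ both converge to triples of distinct points. Since $A$ is cocompact on triples, we can choose $g_n$ and a subsequence so that $g_n\phi_n$ is normalized. The sequence of inverses is then normalized too. By the Arzel\`a--Ascoli Theorem it suffices to show that a normalized sequence is equicontinuous on $E$.

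Suppose not. Along a subsequence there are $y_n,y_n'\in E$ with a common limit, such that $\theta_ny_n$ and $\theta_ny_n'$ have distinct limits. Let $\sigma_n$ be a shortest segment from $1$ to a geodesic $(y_n,y_n')$. Apply Lemma~\ref{lem:neck}, naming the limits so that $a_n^{-1}\to\xi$. Let $p$ be the constant limit of $\theta_na_n$.

Both $a_n^{-1}y_n$ and $a_n^{-1}y_n'$ converge to $\eta$. Along a subsequence, two of the three points of $a_n^{-1}t_n$ converge to $\xi$. In each of these two pairs, the images under $\theta_na_n$ have distinct limits, so one of the limits is not $p$. We obtain points $z_n\to\xi$ and $z_n'\to\eta$ of $E$ whose images under $\theta_na_n$ converge to points of $E\setminus\{p\}$.

The space $E\setminus\{p\}$ is connected, locally connected and locally compact. So it contains a continuum $M$ with both limit points in its interior. For large $n$, the continuum $(\theta_na_n)^{-1}M$ contains $z_n$ and $z_n'$. But it eventually misses every compact subset of $E\setminus\{\xi,\eta\}$, since $p\notin M$. This is impossible for a connected set.
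\end{proof}

\subsection{Assembling the Components}

\begin{theorem}\label{thm:step}
Let $\pat$ be a pattern without cut pairs in a non-elementary hyperbolic group $G$, and let $Q$ be admissible. If $Q_v$ is uniform for every solid vertex $v$ of every factor, then $Q$ is uniform.
\end{theorem}
\begin{proof}
If $G$ is one-ended this is Proposition~\ref{prop:factor}. Otherwise, by Lemma~\ref{lem:model}, it suffices to show that any two sets $U,U'\in\cU$ are equivalent. A set is equivalent to its complement.

Suppose $U,U'\in\cU_E$ for some $E$, and let $\phi_n\in Q$. After composing with elements of $G$ and passing to a subsequence, $\phi_nE$ is constant. Apply Proposition~\ref{prop:factor} and Corollary~\ref{cor:anchor}(2) to $\phi_n\phi_1^{-1}$. They show that the distance between the locations of $\phi_nU$ and $\phi_nU'$ is bounded along a subsequence. Hence $U\approx U'$.

Suppose next that $U$ and its complement both meet $U'$ and its complement. By (L), such sets have uniformly close locations. The condition is $Q$--invariant, so $U\approx U'$.

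In the remaining case we may take complements so that $U\cap U'=\emptyset$. By (L), only finitely many $W\in\cU$ satisfy $U\subsetneq W\subsetneq Z\setminus U'$. If there is one, the pairs $(U,Z\setminus W)$ and $(W,U')$ have fewer such sets. By induction we may assume there are none.

Suppose $U\not\approx U'$. Choose $\phi_n\in Q$ so that the locations of $V_n=\phi_nU$ and $V_n'=\phi_nU'$ move apart, with $1$ midway between them. Along a subsequence the locations converge to distinct points $\xi$ and $\eta$. The sets are disjoint, so (L) gives $V_n\to\xi$ and $V_n'\to\eta$.

A set of $\cU$ containing $\xi$ but not $\eta$ would eventually lie strictly between $V_n$ and $Z\setminus V_n'$. So $\xi$ and $\eta$ lie in one component $E$. For large $n$ the small clopen set $V_n$ misses $E$, and so lies in some $W_n\in\cU_E$. As $\cU_E$ is a null family of closed sets missing $\xi$, we have $W_n\to\xi$. Hence $W_n\subsetneq Z\setminus V_n'$, which forces $V_n=W_n\in\cU_E$. Likewise $V_n'\in\cU_E$. Then $U,U'\in\cU_{\phi_n^{-1}E}$, so they are equivalent after all.
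\end{proof}

Call a non-elementary hyperbolic group \emph{solid} if its boundary is connected and no pair of points separates it. A solid group does not split over an elementary subgroup. By \cite[Corollary 2.7]{LT17} and \cite{Bow98}, every hyperbolic group without $2$--torsion has a hierarchy as in the next theorem.

\begin{theorem}[Reduction Theorem]\label{thm:reduction}
Let $G$ be a non-elementary hyperbolic group with a hierarchy whose terminal groups are elementary, virtually Fuchsian or solid. Let $\pat$ be a pattern without cut pairs, and let $Q$ be admissible. Suppose that for every solid terminal group $T$, the stabilizer of $\Lambda T$ in $Q$ restricts to a uniform group on $\Lambda T=\partial T$. Then $Q$ is uniform.
\end{theorem}
\begin{proof}
Suppose not. Apply Theorem~\ref{thm:step} repeatedly, which is possible because the patterns $\pat_v$ have no cut pairs by Lemma~\ref{lem:solid}. We get an infinite chain
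\[G=R_0\geq A_0\geq R_1\geq A_1\geq\cdots\]
in which $A_i$ is a factor of $R_i$, $R_{i+1}$ is a solid vertex group of $A_i$, and the stabilizer of $\Lambda R_i$ in $Q$ is not uniform on $\Lambda R_i$.

Let $\cG_0,\dots,\cG_h$ be the hierarchy. If $i<h$ and $R_i$ lies in a group of $\cG_i$, then $A_i$ acts on the tree of that group, and $R_{i+1}$ is elliptic by Lemma~\ref{lem:solid}. By induction, $R_h$ lies in a terminal group $T$. The boundary of the one-ended group $A_h\leq T$ is not a circle, so $T$ is solid.

A solid group is elliptic in every action on a tree with elementary edge stabilizers, and a non-elementary group fixes at most one vertex. So whenever $T$ acts on such a tree, it fixes the same vertex as $R_h$. Going down the chain, $T\leq R_i$ implies $T\leq A_i$ and then $T\leq R_{i+1}$, for $i<h$. Hence $T=R_h$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
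Each of (1) and (4) implies (3), by Proposition~\ref{prop:twist}. Theorem~\ref{thm:periodic} shows that (3) implies (2).

Assume (2). The group $Q=\Homeo(Z,\pat)$ is uniform by Theorem~\ref{thm:reduction}, since there are no solid terminal groups. Some member is not $Z$. Otherwise $G$ would be solid, and so would be a terminal group in each of its hierarchies. By Lemma~\ref{lem:model}, $Q$ has a model. This gives (1), (4) and the graph $Y$.

If $G$ is virtually free, the model gives a cobounded quasi-action of $Q$ on a regular tree of finite valence at least three. By \cite[Theorem 1]{MSW03}, such a quasi-action is quasiconjugate to an isometric action on a tree of bounded valence.
\end{proof}

\subsection{Consequences}
The last statement of the next corollary is due to Woodhouse \cite{Woo21} for line patterns.

\begin{corollary}\label{cor:class}
Let $\pat$ be a rigid pattern in a constructible group $G$, and let $\pat'$ be a pattern in any hyperbolic group $G'$. Every homeomorphism $f\colon\partial G'\to\partial G$ taking $\pat'$ to $\pat$ is induced by a quasi-isometry. If $f$ exists and $G$ is virtually free, then some isomorphism between finite index subgroups of $G'$ and $G$ takes $\pat'$ to $\pat$.
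\end{corollary}
\begin{proof}
Conjugation by $f$ makes $G'$ act on the model $Y$ of $Q=\Homeo(Z,\pat)$. The action is proper and cocompact on distinct triples of $\partial Y$, and hence on $Y$. The orbit map is a quasi-isometry with equivariant boundary map. This boundary map agrees with $f$ on attracting fixed points, so it equals $f$.

If $G$ is virtually free, take $Y$ to be a tree. By (P1) and cocompactness, there is $r$ such that the hulls of distinct members through a vertex differ in its $r$--ball. So an automorphism of $Y$ that agrees on every $(r+1)$--ball with some element of $Q$ preserves $\pat$. The symmetry-restricted Leighton Theorem \cite{She22} says that for any two free uniform tree lattices in $Q$, some automorphism of this kind conjugates one to a group commensurable with the other. Apply it to free subgroups of finite index in $G$ and $G'$.
\end{proof}

\begin{corollary}\label{cor:cm}
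Let $G$ be a non-elementary constructible hyperbolic group.
\begin{enumerate}
\item If $G$ is one-ended and $v$ is a solid vertex of its JSJ tree, then the pattern $\pat_v$ of incident edge groups is rigid.
\item If no finite index subgroup of $G$ splits over an elementary subgroup relative to a line pattern $\pat$, then $\pat$ is rigid.
\end{enumerate}
\end{corollary}
\begin{proof}
The vertex group is constructible, so (1) follows from Lemma~\ref{lem:solid}.

For (2), suppose $u$ is a $g$--invariant cut along $\Fix(g)$, with axis $\gamma$. By periodicity its mixed vertices have bounded depth. The group $G$ is virtually special \cite[Theorem 13.3]{Wis21}, so $\langle g\rangle$ is separable \cite{HW08}. Hence for any $r$ there is a finite index subgroup $G'\geq\langle g\rangle$ with $d(\gamma,h\gamma)>r$ for all $h\in G'\setminus\langle g\rangle$.

Let $x$ be midway between $\gamma$ and $h\gamma$. For large $r$, the shadows of $x$ from the two lines cover $Z$, with $u$ constant on the first and $hu$ constant on the second. So the $G'$--translates of $u^{-1}(0)$ and $u^{-1}(1)$ are nested. By the convergence property, only finitely many lie between any two. They are therefore the oriented edges of a tree \cite{Dun79}, on which $G'$ acts with cyclic edge stabilizers.

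An infinite order element is hyperbolic on this tree exactly when some translate of $u$ takes different values at its two fixed points. Some element of $G'$ has this property, but no element stabilizing a line of $\pat$ does. So $G'$ splits relative to $\pat$.
\end{proof}

\section{Examples}

\subsection{Rigid Patterns of Higher Rank}
Let $H$ be a finitely generated malnormal subgroup of a free group $F$, and let $X$ be the Cayley tree. Suppose that every reduced word of length three labels at least two paths in the core graph $H\backslash\hull(\Lambda H)$. We show that the pattern generated by $H$ is rigid. Compare the criterion of Cashen and Manning \cite{CaMa15} for words.

Suppose $u$ is a cut along the ends of $\gamma$. By malnormality at most one member contains both ends. So every segment of length at most three lies in the hull of a member on which $u$ is constant.

Consider a branch of $X$ hanging off $\gamma$. If $u$ is constant on the ends of each of its immediate subbranches, then segments of length two show that these constants agree. Since $u$ is constant on all sufficiently deep subbranches, it is constant on the whole branch. Segments of length two and three then show that branches at equal or adjacent vertices of $\gamma$ have the same value. So $u$ is constant, a contradiction.

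\subsection{A Flexible Pattern Without a Relative Splitting}
Corollary~\ref{cor:cm}(2) does not extend to subgroups of higher rank. In $F=\langle a,b,c,d\rangle$, take $H_1=\langle a,b,c\rangle$ and $H_2=\langle a,b,d\rangle$.

Suppose a finite index subgroup $F'$ acts on a tree with cyclic edge stabilizers, and every $F'\cap gH_ig^{-1}$ is elliptic. For fixed $g$, these two groups share a non-cyclic subgroup, so they fix the same unique vertex. This vertex is unchanged when $g$ is multiplied on the right by an element of $H_1$ or $H_2$. It is therefore independent of $g$, and $F'$ fixes it. So there is no virtual relative splitting.

On the other hand, an edge labeled $c$ lies in the hull of just one member. The corresponding half is a cut, so the pattern is not rigid. Indeed, the automorphism $c\mapsto ca$ preserves both subgroups. This is the reason for exempting the members that contain a cut pair.

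\subsection{Groups That Are Not Constructible}
Let $G$ have a hierarchy as in Theorem~\ref{thm:reduction}, and suppose that each solid terminal group has a uniform quasi-isometry group. This holds for cocompact lattices of quaternionic hyperbolic spaces of dimension at least two \cite{Pan89}, and of right-angled Fuchsian buildings \cite{BP00}. Apply Theorem~\ref{thm:reduction} and Lemma~\ref{lem:model} to $Q=\QI(G,\pat)$. Together with Theorem~\ref{thm:periodic} and Proposition~\ref{prop:twist}, they show that a pattern with a member other than $Z$ is rigid if and only if it has no cut pairs.

The hypothesis on terminal groups in Theorem~\ref{thm:reduction} cannot simply be dropped. The empty pattern in a cocompact lattice of $\mathbb H^3$ has no cut pairs, but it is preserved by every quasiconformal map of the sphere. We do not know whether a nonempty line pattern in an arbitrary solid group is rigid.

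\begin{thebibliography}{99}

\bibitem{BeMe91} M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem{BW13} H.~Bigdely and D.~T. Wise, \emph{Quasiconvexity and relatively hyperbolic groups that split}, Michigan Math. J. \textbf{62} (2013), 387--406.

\bibitem{Bis12} K.~Biswas, \emph{Flows, fixed points and rigidity for Kleinian groups}, Geom. Funct. Anal. \textbf{22} (2012), 588--607.

\bibitem{BM12} K.~Biswas and M.~Mj, \emph{Pattern rigidity in hyperbolic spaces: duality and PD subgroups}, Groups Geom. Dyn. \textbf{6} (2012), 97--123.

\bibitem{BP00} M.~Bourdon and H.~Pajot, \emph{Rigidity of quasi-isometries for some hyperbolic buildings}, Comment. Math. Helv. \textbf{75} (2000), 701--736.

\bibitem{Bow98} B.~H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. \textbf{180} (1998), 145--186.

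\bibitem{BH99} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{CaMa22} M.~Carrasco and J.~M. Mackay, \emph{Conformal dimension of hyperbolic groups that split over elementary subgroups}, Invent. Math. \textbf{227} (2022), 795--854.

\bibitem{CM11} C.~H. Cashen and N.~Macura, \emph{Line patterns in free groups}, Geom. Topol. \textbf{15} (2011), 1419--1475, arXiv:1006.2123.

\bibitem{CaMa15} C.~H. Cashen and J.~F. Manning, \emph{Virtual geometricity is rare}, LMS J. Comput. Math. \textbf{18} (2015), 444--455.

\bibitem{CM17} C.~H. Cashen and A.~Martin, \emph{Quasi-isometries between groups with two-ended splittings}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 249--291, arXiv:1601.07147.

\bibitem{Dun79} M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) \textbf{38} (1979), 193--215.

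\bibitem{Dun85} M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem{GMRS98} R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. \textbf{350} (1998), 321--329.

\bibitem{HT19} M.~F. Hagen and N.~W.~M. Touikan, \emph{Panel collapse and its applications}, Groups Geom. Dyn. \textbf{13} (2019), 1285--1334.

\bibitem{HW08} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{HL26} P.~Ha\"issinsky and Y.~Luo, \emph{Quasisymmetric universality, quasi-isometric classification and topological rigidity of Kleinian groups}, preprint, 2026, arXiv:2608.12287.

\bibitem{KK00} M.~Kapovich and B.~Kleiner, \emph{Hyperbolic groups with low-dimensional boundary}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 647--669.

\bibitem{LT17} L.~Louder and N.~Touikan, \emph{Strong accessibility for finitely presented groups}, Geom. Topol. \textbf{21} (2017), 1805--1835.

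\bibitem{Mj12} M.~Mj, \emph{Pattern rigidity and the Hilbert--Smith conjecture}, Geom. Topol. \textbf{16} (2012), 1205--1246.

\bibitem{MSW03} L.~Mosher, M.~Sageev and K.~Whyte, \emph{Quasi-actions on trees I. Bounded valence}, Ann. of Math. (2) \textbf{158} (2003), 115--164.

\bibitem{Pan89} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem{Sch97} R.~E. Schwartz, \emph{Symmetric patterns of geodesics and automorphisms of surface groups}, Invent. Math. \textbf{128} (1997), 177--199.

\bibitem{She22} S.~Shepherd, \emph{Two generalisations of Leighton's theorem}, with an appendix by G.~Gardam and D.~J. Woodhouse, Groups Geom. Dyn. \textbf{16} (2022), 743--778, arXiv:1908.00830.

\bibitem{SW22} S.~Shepherd and D.~J. Woodhouse, \emph{Quasi-isometric rigidity for graphs of virtually free groups with two-ended edge groups}, J. Reine Angew. Math. \textbf{782} (2022), 121--173.

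\bibitem{Swa96} G.~A. Swarup, \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. \textbf{2} (1996), 98--100.

\bibitem{TT19} A.~Taam and N.~W.~M. Touikan, \emph{On the quasi-isometric rigidity of graphs of surface groups}, arXiv:1904.10482.

\bibitem{Wis21} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud., vol. 209, Princeton University Press, 2021.

\bibitem{Woe00} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\bibitem{Woo21} D.~J. Woodhouse, \emph{Revisiting Leighton's theorem with the Haar measure}, Math. Proc. Cambridge Philos. Soc. \textbf{170} (2021), 615--623.

\end{thebibliography}
\end{document}
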